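\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\re}{Re}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}

\begin{document}

\title[Sharp Mahler Measure Bounds]{Sharp Mahler Measure Bounds for Polynomials Concentrated at Low Degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
B. Beauzamy and P. Enflo proved that the Mahler measure of a polynomial is at least $e^{C(d,k)}$ times the sum of the moduli of its coefficients whenever a proportion $d$ of that sum comes from degrees at most $k$. The best constant was recently shown to be asymptotic to $-2k$ for fixed $d$. We determine its asymptotics uniformly in $0<d<1$, find its second term for fixed $d$, and decide exactly when Hurwitz polynomials are extremal.
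\end{abstract}
\maketitle

Let $f(z)=\sum a_jz^j$ be a non-zero polynomial with complex coefficients. Put $\|f\|_p=(\sum|a_j|^p)^{1/p}$, $\|f\|=\|f\|_1$ and $S_kf=\sum_{j\le k}a_jz^j$. Writing $\langle\,\cdot\,\rangle$ for the mean over the unit circle, the \textit{Mahler measure} of $f$ is $M(f)=\exp\langle\log|f|\rangle$. For $0<d<1$, we say that $f$ has \textit{concentration $d$ at degree $k$} if $\|S_kf\|\ge d\|f\|$. Beauzamy and Enflo \cite{BE} generalized Jensen's inequality $M(f)\ge|a_0|$ by showing that
$$C(d,k):=\inf\left\{\log\frac{M(f)}{\|f\|}\ :\ \|S_kf\|\ge d\|f\|\right\}$$
is finite, although the degree of $f$ is unrestricted. We define $C_p(d,k)$ in the same way with $\|\cdot\|_p$ in place of $\|\cdot\|$.

The problem of finding $C(d,k)$ goes back to \cite{B1}; see also \cite{B2,RTV}. In \cite{B1}, Beauzamy obtained the lower bound $-(2+o(1))k$ for fixed $d$ and the upper bound $-2k\log2$ for $d=\frac12$. For the $\ell^p$ version, see \cite{RP}. The gap was closed in the recent preprint \cite{P}, which uses a singular inner function to prove that $C_p(d,k)\sim-2k$ for fixed $d$. The dependence on $d$ is invisible in that result, and some dependence must appear, since Mahler's inequality $\|f\|\le2^{\deg f}M(f)$ from \cite{M} gives the value $-k\log 2$ at $d=1$. To describe it, define $\Lambda:\R\to\R$ by
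$$\Lambda(x)=\begin{cases}1+\cosh\tau&\text{if }x=\tau-\sinh\tau,\ \ \tau\ge0,\\[2pt] 1-\sigma+\sqrt{1-\sigma^2}+\log(1+\sigma)&\text{if }x=\artanh\sigma-\sigma,\ \ 0\le\sigma<1.\end{cases}$$
This function is continuous and decreasing, with $\Lambda(0)=2$, $\Lambda(+\infty)=\log2$, and $\Lambda(x)\sim|x|$ as $x\to-\infty$. Our main result solves the asymptotic problem for all concentrations at once.

\begin{Theorem}\label{uniform} As $k\to\infty$, uniformly for $0<d<1$,
$$C(d,k)=-(1+o(1))\,k\,\Lambda\!\left(\frac1k\log\frac d{1-d}\right).$$
\end{Theorem}

For fixed $d$, the concentration first enters at order $k^{1/3}$. Let $\Ai$ be the Airy function, and put
$$\A\phi(y)=\int\Ai(y+t)\phi(t)\,dt,\qquad D_p(s)=\sup_{0\ne\phi\in C_c^\infty(0,\infty)}\frac{\|\A\phi\|_{L^p(s,\infty)}}{\|\A\phi\|_{L^p(\R)}}.$$

\begin{Theorem}\label{airy} For $1\le p\le2$, the function $D_p$ is a decreasing homeomorphism from $\R$ onto $(0,1)$. For each fixed $d$,
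$$C_p(d,k)=-2k-\left(2^{1/3}D_p^{-1}(d)+o(1)\right)k^{1/3}\qquad(k\to\infty).$$
\end{Theorem}

\noindent Since $\A$ is unitary on $L^2(\R)$, the number $D_2(s)^2$ is the largest eigenvalue on $L^2(s,\infty)$ of the Airy kernel $\int_0^\infty\Ai(y+t)\Ai(y'+t)\,dt$ of random matrix theory \cite{TW}.

Our last result concerns \textit{Hurwitz polynomials}, the real polynomials whose zeros all have negative real part. Given $d$ and $k$, there are a unique integer $n>k$ and a unique $t\in(0,1]$ for which $H=(1+z)^{n-1}(1+tz)$ satisfies $\|S_kH\|=d\|H\|$. Rigler, Trimble and Varga \cite{RTV} proved that the best constant for Hurwitz polynomials is $C^H(d,k):=-\log\|H\|$. By \cite{P}, this is not the unrestricted best constant when $d$ is fixed and $k$ is large. The following settles every case.

\begin{Theorem}\label{hurwitz} We have $C(d,k)=C^H(d,k)$ if and only if $k=0$, or $k=1$ and $d\ge\frac34$.
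\end{Theorem}

\noindent For example, $(1+z)^4(5-4z+z^2)=5+16z+15z^2-5z^4+z^6$ has Mahler measure $5$, so $C(\frac12,1)\le\log\frac5{42}<\log\frac18=C^H(\frac12,1)$.

We will use two classical results. The first concerns the Laguerre polynomials $L_j$, and the second is the rearrangement inequality on the circle.

\begin{Theorem}\label{laguerre} (see \cite{Sz}, (5.1.9), (7.21.3) and Theorem 8.22.8.) Put $v=\frac{1-z}{1+z}$ and $l_j(\mu)=e^{-\mu}L_j(2\mu)$. For $|z|<1$ and $\mu\ge0$,
$$e^{-\mu v}=(1+z)\sum_{j\ge0}l_j(\mu)(-z)^j,\qquad|l_j(\mu)|\le1.$$
For fixed $\tau>0$, $\log|l_m(m+m\cosh\tau)|=m(\tau-\sinh\tau)+o(m)$ as $m\to\infty$.
\end{Theorem}

\begin{Theorem}\label{riesz} (see \cite{BT}.) Let $K$ be bounded, even, $2\pi$-periodic and non-increasing on $[0,\pi]$. Then $\int_E\int_{E'}K(\theta-\varphi)\,d\varphi\,d\theta$ does not decrease when the measurable subsets $E,E'$ of the circle are replaced by arcs of the same lengths centered at $0$.
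\end{Theorem}

We also need Beauzamy's lower bound from \cite{B1}, in the form
\begin{equation}\label{beauzamy}
C(d,k)\ge-\coth\frac\tau2\left(k\tau+\log\frac{k+1}d\right)\qquad(\tau>0).
\end{equation}
Indeed, let $\|f\|=1$, so that $\log|f|\le0$ on the unit circle. On $|z|=e^{-\tau}$ the Poisson kernel is at least $\tanh\frac\tau2$, and hence $|f|\le M(f)^{\tanh(\tau/2)}$ there. Cauchy's estimate then gives $d\le(k+1)e^{k\tau}M(f)^{\tanh(\tau/2)}$.

As in \cite{P}, our examples contain the singular inner function $e^{-\lambda v}$. We extend the notation $\|\cdot\|_p$ and $S_k$ to power series.

\begin{Lemma}\label{inner} Let $F=Ge^{-\lambda v}$, where $\lambda\ge0$, $G$ is bounded and holomorphic in the unit disc, and $\|F\|<\infty$. If $\|S_kF\|_p>d\|F\|_p$, then
$$C_p(d,k)\le-\lambda+\langle\log|F|\rangle-\log\|F\|_p.$$
\end{Lemma}

\begin{proof} Let $F_r(z)=F(rz)$ with $r<1$. On $|z|=r$, the mean of $\re v$ is $1$, and the mean of $\log|G|$ is at most its boundary mean $\langle\log|F|\rangle$. Thus $\langle\log|F_r|\rangle\le-\lambda+\langle\log|F|\rangle$. The polynomials $S_NF_r$ converge uniformly to $F_r$, and $\langle\log(|F_r|+\varepsilon)\rangle$ decreases to $\langle\log|F_r|\rangle$ as $\varepsilon\downarrow0$. Hence $\limsup_N\log M(S_NF_r)\le\langle\log|F_r|\rangle$. Finally, $\|S_NF_r-F\|_p\to0$ as $N\to\infty$ and then $r\to1$.
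\end{proof}

Put $d_k(x)=1/(1+e^{-kx})$. The next two lemmas give the two halves of Theorem \ref{uniform}.

\begin{Lemma}\label{upper} For every real $x$, $\limsup_k C(d_k(x),k)/k\le-\Lambda(x)$.
\end{Lemma}

\begin{proof} By the continuity of $\Lambda$, it suffices to show for $x\ne0$ and $x'<x$ that $C(d_k(x'),k)\le-k\Lambda(x)+o(k)$. Let $E_\mu=(1+z)^2e^{-\mu v}$ for $\mu\ge0$. Its derivative $2(1+z+\mu)e^{-\mu v}$ is bounded by $4+2\mu$ in the disc, so Parseval's identity and the Cauchy--Schwarz inequality give $\|E_\mu\|\le9+4\mu$. We will also use the elementary bound
\begin{equation}\label{divide}
\|S_kB\|\le(k+1)^3\,\|S_k((1+z)^3B)\|,
\end{equation}
which holds for every power series $B$.

Suppose first that $x=\tau-\sinh\tau<0$. Take $\lambda=k(1+\cosh\tau)$ and $F=E_\lambda$. Then $4\le\|F\|\le9+4\lambda$ and $\langle\log|F|\rangle=0$. By Theorem \ref{laguerre} and \eqref{divide}, $\|S_kF\|\ge(k+1)^{-3}|l_k(\lambda)|=e^{kx+o(k)}$. Lemma \ref{inner} now gives the claim.

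Suppose next that $x=\artanh\sigma-\sigma>0$. Put $c=\sqrt{1-\sigma^2}$, $n=k-3$, $m=\lfloor cn\rfloor$ and $\lambda=2m$. With $T_j$ the Chebyshev polynomial, define
$$\phi(\mu)=l_m(\mu)\,T_{n-m}\!\left(\frac\mu m-1\right),\qquad F=\int_\lambda^\infty\phi(\mu)E_\mu\,d\mu.$$
(The choice of $\phi$ is suggested by the theory of weighted Chebyshev polynomials \cite{ST}.) Then $Fe^{\lambda v}$ is bounded in the disc. Write $\phi=\sum_{j\le n}b_jl_j$. Since $\int_0^\infty l_j(\mu)e^{-\mu v}d\mu=\frac12(1+z)(-z)^j$, the function
$$Q:=\int_0^\infty\phi(\mu)E_\mu\,d\mu=\tfrac12(1+z)^3\sum_{j\le n}b_j(-z)^j$$
is a polynomial of degree at most $k$. As $|\phi|\le1$ on $[0,\lambda]$, we have $\|F-Q\|=O(k^2)$. On the other hand, take $\tau=\artanh\sigma$, so that $\sinh\tau=\sigma/c$. Theorem \ref{laguerre} gives
$$\sum|b_j|\ge|\phi(m+m\cosh\tau)|=e^{n\tau-m\sinh\tau+o(k)}=e^{kx+o(k)}.$$
By \eqref{divide}, $\|F\|\ge e^{kx+o(k)}$, while $\|F-S_kF\|=O(k^2)$. Thus $\|S_kF\|>d_k(x')\|F\|$ for large $k$.

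It remains to bound $F$ on the circle. Write $\mu=m(1+\cosh s)$ with $\re s\ge0$. The function $\phi(\mu)e^{m\sinh s-ns}$ is holomorphic and bounded for $\mu\notin[0,\lambda]$, and its boundary values have modulus at most $1$. Hence $|\phi(\mu)|\le|e^{ns-m\sinh s}|$. Let $z=e^{-2i\beta}$ with $0\le\beta<\frac\pi2$, so that $v=i\tan\beta$; conjugate points give the same value of $|F|$. Then
$$|\phi(\mu)e^{-\mu v}|\le\exp\re\big(ns-m\sec\beta\,\sinh(s+i\beta)\big).$$
Move the path $0\le s<\infty$ to the segment from $0$ to $-i\beta$ followed by the ray $s=y-i\beta$, $y\ge0$. We obtain
$$\tfrac14|F(z)|\le2m+m\int_0^\infty e^{ny-m\sec\beta\sinh y}\cosh y\,dy\le3m\,e^{n\,g(c',\beta)},$$
where $c'=(m-1)/n$ and $g(c,\beta)=\max_{y\ge0}(y-c\sec\beta\sinh y)$. Now $-\partial g/\partial c$ equals $\sqrt{c^{-2}-\sec^2\beta}$ when $\cos\beta>c$ and vanishes otherwise, so its mean over $0\le\beta<\frac\pi2$ is $c^{-1}-1$. Since $g(1,\beta)=0$, the mean of $g(c,\beta)$ is $c-1-\log c$. The bound in Lemma \ref{inner} is therefore at most
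$$-2ck+k(c-1-\log c)-kx+o(k)=-k\Lambda(x)+o(k).\qedhere$$
\end{proof}

\begin{Lemma}\label{lower} For every $x>0$, $\liminf_k C(d_k(x),k)/k\ge-\Lambda(x)$.
\end{Lemma}

\begin{proof} The idea is that wherever $f$ is not tiny, $f$ and $S_kf$ lie within a narrow angle of each other, so their arguments turn at the same rate. This limits how steeply $|f|$ can fall.

Let $k$ be large, $\varepsilon=e^{-kx}$, $\|f\|=1$ and $\|f-S_kf\|\le\varepsilon$. We first reduce the degree. By \eqref{beauzamy} with $\tau=1$, we have $\log M(f)\ge-3k$. Let $r=1-1/k$, and let $\omega$ be the Poisson integral of $\log|f|$, evaluated at $rz$ with $|z|=1$. The Poisson kernel there is at most $2k$, so $\omega\ge-6k^2$. With $N=6k^3$ we get $|S_N(f(rz))|\le e^\omega+r^N\le2e^\omega$. Replacing $f$ by $S_N(f(rz))$ therefore at most doubles $M(f)$. So we may assume, with $Q=S_kf$, that
$$\deg f\le N,\qquad\|f\|\le1,\qquad\|Q\|\ge\tfrac18,\qquad\|f-Q\|\le\varepsilon.$$

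On the circle $z=e^{i\theta}$, put $\eta=k^{10}\varepsilon$, $u=\frac12\log|fQ|-\log\eta$ and $\lambda=2\langle u^-\rangle$. Because $|f-Q|\le\varepsilon$, we have $|Q|\le2\eta e^{u^+}$ everywhere, and $|f/Q-1|\le2k^{-10}$ wherever $u\ge0$. The first bound gives
\begin{equation}\label{measure}
-\log M(f)\le kx-\langle u^+\rangle+\lambda+\log2.
\end{equation}
Also $\max|Q|\ge\frac1{8(k+1)}$, so $\max u=kx+O(\log k)$. If $u\ge0$ everywhere, then $M(f)\ge\frac12M(Q)\ge2^{-k-4}$ by Mahler's inequality, which suffices since $\Lambda(x)>\log2$. Otherwise the set $\{u>0\}$ has length $2\alpha$ with $0<\alpha<\pi$.

Let $0<b<\max u$ and $A=\{u>b\}$. We claim that
\begin{equation}\label{angle}
\int_A\frac{d}{d\theta}\arg\frac fQ\,d\theta\le|A|.
\end{equation}
Since $|fQ|^2$ is a non-constant trigonometric polynomial, $A$ consists of $O(k^3)$ arcs, and on each of them $\arg(f/Q)$ changes by $O(k^{-10})$. This proves \eqref{angle} when $|A|\ge1/k$. By Bernstein's inequality, $|Q|\ge\frac12\max|Q|$ on some arc of length $1/k$. If $|A|<1/k$, that arc is not contained in $A$, so $|fQ|$ is at least a constant times $k^{-2}$ on $A$. There $|f'/f-Q'/Q|\le(N+k)\varepsilon/|fQ|\le1$, and \eqref{angle} follows again.

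Let $K(\theta)=1/(4\pi\sin^2\frac\theta2)$. The outward normal derivative of the Poisson integral of a function $w$, at a point near which $w$ is smooth, is
$$\mathcal Dw(\theta)=\mathrm{p.v.}\int_{-\pi}^\pi(w(\theta)-w(\varphi))K(\theta-\varphi)\,d\varphi.$$
For a linear factor $z-\zeta$, put $\vartheta=\frac d{d\theta}\arg(z-\zeta)$. Then $\mathcal D\log|z-\zeta|$ equals $\vartheta\le\frac12$ if $|\zeta|\ge1$, and $1-\vartheta<\frac12$ if $|\zeta|<1$. In both cases it is $\min(\vartheta,1-\vartheta)$. Summing over the zeros, we find
$$\mathcal D\log|f|\le\frac d{d\theta}\arg f,\qquad\mathcal D\log|Q|\le k-\frac d{d\theta}\arg Q.$$
Integrate the sum of these over $A$ and use \eqref{angle}. The contribution of $A\times A$ cancels by antisymmetry, so with $n=k+1$,
\begin{equation}\label{flux}
2\int_A\int_{A^c}(u(\theta)-u(\varphi))K(\theta-\varphi)\,d\varphi\,d\theta\le n|A|.
\end{equation}

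Put $I(E,E')=\int_E\int_{E'}K(\theta-\varphi)\,d\varphi\,d\theta$. The double integral in \eqref{flux} equals
$$\int_\R I\big(\{u>\max(y,b)\},\{u\le\min(y,b)\}\big)\,dy.$$
Apply Theorem \ref{riesz} to $E$, the complement of $E'$, and truncations of $K$. It shows that $I(E,E')$ does not increase when $E$ and $E'$ are replaced by arcs of the same lengths centered at $0$ and $\pi$. Hence \eqref{flux} remains true for the symmetric decreasing rearrangement $u^*$ of $u$. The level sets of $u$ are finite, so it holds with $A=(-\theta_0,\theta_0)$ for every $0<\theta_0<\alpha$.

Let $g=(u^*)^+$, an even Lipschitz function supported in $[-\alpha,\alpha]$, and let $\tilde g$ be its conjugate function. The contribution of $g$ to the double integral is $2\tilde g(\theta_0)$. For smooth functions this follows from $\mathcal Dg=\tilde g'$, and it extends to $g$ by mollification. The function $(u^*)^-$ is supported in $[\alpha,2\pi-\alpha]$, is symmetric about $\pi$, and has integral $\pi\lambda$. On that interval $K(\theta-\varphi)$ is convex in $\varphi$ when $\theta\in A$. So the contribution of $-(u^*)^-$ is at least $\int_A\pi\lambda K(\theta-\pi)\,d\theta=\lambda\tan\frac{\theta_0}2$. In the variable $t=\tan\frac\theta2$, with $a=\tan\frac\alpha2$, we have proved that
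\begin{equation}\label{conjugate}
\tilde g(t)\le n\arctan t-\tfrac12\lambda t\qquad(0<t<a).
\end{equation}

The function $W=g+i\tilde g$ extends to a bounded holomorphic function of $t$ in the upper half-plane, H\"older continuous up to the real axis. It satisfies $W(0)=\max u$ and $W(i)=\langle u^+\rangle$. The quotient $W/\sqrt{a^2-t^2}$ lies in the Hardy space $H^{3/2}$ and is real for real $|t|>a$. Writing it as the Cauchy integral of its imaginary part gives $W(iy)=J_y[\tilde g]$ for $y\ge0$, where
$$J_y[w]=\frac2\pi\sqrt{a^2+y^2}\int_0^a\frac{t\,w(t)\,dt}{(t^2+y^2)\sqrt{a^2-t^2}}.$$
Put $\sigma=\sin\frac\alpha2$ and $c=\cos\frac\alpha2$. The identities
$$\frac2\pi\int_0^a\frac{dt}{(1+\xi^2t^2)\sqrt{a^2-t^2}}=\frac1{\sqrt{1+a^2\xi^2}},\qquad\arctan t=\int_0^1\frac{t\,d\xi}{1+\xi^2t^2}$$
yield
$$J_0[t]=\frac\sigma c,\quad J_1[t]=\frac1c-1,\quad J_0[\arctan t]=\artanh\sigma,\quad J_1[\arctan t]=-\log c.$$
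With $\gamma=(1+c)/\sigma$, the functional $\gamma J_0-J_1$ has a positive kernel and takes the value $2$ on $t$. Apply it to \eqref{conjugate}. Setting $X=(\max u)/n$, we get
$$\max u-\langle u^+\rangle+\lambda\le n\big(X+\log c+\gamma(\artanh\sigma-X)\big).$$
The derivative of the expression in parentheses with respect to $\sigma$ is
$$\frac{1+c}{c\sigma^2}\big(X-\artanh\sigma+\sigma\big).$$
So the expression is largest when $\artanh\sigma-\sigma=X$, where it equals $\Lambda(X)$. Since $X\to x$, \eqref{measure} gives $-\log M(f)\le k\Lambda(x)+o(k)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{uniform}] For $x=\tau-\sinh\tau<0$, \eqref{beauzamy} gives $C(d_k(x),k)\ge-k\Lambda(x)-o(k)$. With Lemmas \ref{upper} and \ref{lower}, this shows that $C(d_k(x),k)/k\to-\Lambda(x)$ for every $x\ne0$.

For uniformity, it suffices to treat $d=d_k(x_k)$ along a subsequence on which $x_k$ converges in $[-\infty,\infty]$. A finite limit is covered by the continuity of $\Lambda$ and the monotonicity of $C(d,k)$ in $d$. If $x_k\to+\infty$, monotonicity gives the lower bound, and $(1+z)^k$ gives $C(d,k)\le-k\log2$. If $x_k\to-\infty$, then $k\Lambda(x_k)\sim\log(1/d)$. In that case the lower bound follows from \eqref{beauzamy} with $\tau$ fixed and arbitrarily large, and $(1+z)^n$ with $n=\lfloor\log_2(1/d)\rfloor$ gives $C(d,k)\le\log(2d)$.
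\end{proof}

We turn to Theorem \ref{airy}. Fix $1\le p\le2$, let $q$ be the conjugate exponent, and write $w=\rho+i\xi$, so that $|e^{w^3/3}|=e^{\rho^3/3-\rho\xi^2}$. If $\Phi(w)=\int\phi(t)e^{-wt}dt$, then
$$\int\A\phi(y)e^{i\xi y}\,dy=e^{-i\xi^3/3}\,\Phi(i\xi).$$
Thus $\A$ preserves the Schwartz class and extends to tempered distributions. Let $\K$ be the set of functions
$$h(y)=\frac1{2\pi i}\int_{\re w=1}\Phi(w)e^{w^3/3-wy}\,dw$$
such that $\Phi$ is holomorphic for $\rho>0$, $|\Phi(w)|\le2+2/\rho$, and $\|h\|_{L^p(\R)}\le1$.

\begin{Lemma}\label{compact} We have $D_p(s)=\max_{h\in\K}\|h\|_{L^p(s,\infty)}$, and $D_p$ is a decreasing homeomorphism from $\R$ onto $(0,1)$.
\end{Lemma}

\begin{proof} Let $\phi\in C_c^\infty(0,\infty)$ and $\|\A\phi\|_{L^p(\R)}\le1$. The Hausdorff--Young inequality and Poisson's formula give $|\Phi(w)|\le(2/\rho)^{1/q}$, so $\A\phi\in\K$.

Conversely, we show that each $h\in\K$ is a limit in $L^p(\R)$ of functions $\A\phi$ with $\phi\in C_c^\infty(0,\infty)$. By its growth bound, $\Phi$ is the Laplace transform of a tempered distribution $U$ supported in $[0,\infty)$; see \cite{H}, Section 7.4. The line of integration defining $h$ may be moved to any $\re w=\rho>0$, and letting $\rho\downarrow0$ gives $h=\A U$. Take $\psi\in C_c^\infty(0,\infty)$, with Laplace transform $\Psi$. Then $V=U*\psi$ is smooth and vanishes near $(-\infty,0]$, and $\A V(y)=\int\psi(t)h(y+t)\,dt$. For a suitable $\psi$, this is as close to $h$ in $L^p$ as we like.

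It remains to cut off $V$. For real $\tau$, let $\psi_\tau$ be the Schwartz function whose transform on the imaginary axis is $\Psi(w)e^{((w-i\tau)^3-w^3)/3}$. Comparing transforms shows that
$$h_\tau(y):=\A(e^{-i\tau t}V)(y)=e^{i\tau y}\int\psi_\tau(t)h(y+t)\,dt.$$
Thus $\tau\mapsto h_\tau$ is continuous into $L^p$, with norm of polynomial growth. Choose $\chi(t)=\int\hat\chi(\tau)e^{-i\tau t}d\tau$ in $C_c^\infty(\R)$ with $\chi(0)=1$. Then $\chi(\varepsilon t)V\in C_c^\infty(0,\infty)$, and its image under $\A$ is $\int\hat\chi(\tau)h_{\varepsilon\tau}\,d\tau$, which tends to $h_0=\A V$ in $L^p$ as $\varepsilon\to0$. It follows that $D_p(s)=\sup_{h\in\K}\|h\|_{L^p(s,\infty)}$.

The members of $\K$ are entire functions, and $e^y|h(y)|$ is bounded on $\R$ uniformly over $\K$. By Montel's theorem and Fatou's lemma, $\K$ is compact for uniform convergence of $e^yh(y)$. Hence the supremum is attained, $D_p$ is continuous, and $D_p(s)\to0$ as $s\to+\infty$. Any single non-zero $\phi$ shows that $D_p>0$ and that $D_p(s)\to1$ as $s\to-\infty$. Finally, a maximizer cannot vanish on an interval, so $D_p$ is strictly decreasing.
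\end{proof}

\begin{proof}[Proof of Theorem \ref{airy}] Fix a real number $s$, and put
$$R=(k/4)^{1/3},\qquad\lambda=2k+2sR,\qquad y_j=\frac{\lambda/2-j}R.$$
Thus $\lambda/R^3\to8$, and $j\le k$ if and only if $y_j\ge s$. By Lemma \ref{compact}, it suffices to prove two statements:
\begin{itemize}
\item[(a)] if $D_p(s)>d$, then $C_p(d,k)\le-\lambda+O(\log k)$;
\item[(b)] if $C_p(d,k)<-\lambda$ for infinitely many $k$, then $D_p(s)\ge d$.
\end{itemize}

For (a), choose $\phi\in C_c^\infty(0,\infty)$ whose ratio in the definition of $D_p(s)$ exceeds $d$. Let $F=\Phi(2Rv)e^{-\lambda v}=\sum a_jz^j$. Cauchy's formula with $z=e^{-i\xi/R}$ gives $Ra_j=h_k(y_j)$ for all integers $j$, where
$$h_k(y)=\frac1{2\pi}\int_{-\pi R}^{\pi R}\Phi(i\eta)\,e^{-i\lambda(\eta-\xi)/(2R)}\,e^{-i\xi y}\,d\xi,\qquad\eta=2R\tan\frac\xi{2R}.$$
As $k\to\infty$, we have $\eta\to\xi$ and $\lambda(\eta-\xi)/(2R)\to\xi^3/3$. Moreover $|\eta|\ge|\xi|$, $d\eta/d\xi=1+\eta^2/(4R^2)$, and $\Phi(i\eta)$ is a Schwartz function. So $h_k\to\A\phi$ uniformly, and two integrations by parts give $h_k(y)=O(1/(1+y^2))$ uniformly in $k$. Passing to the limit in Riemann sums,
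$$R^{1/q}\|F\|_p\to\|\A\phi\|_{L^p(\R)},\qquad R^{1/q}\|S_kF\|_p\to\|\A\phi\|_{L^p(s,\infty)}.$$
Since $\|F\|<\infty$ and $|F|\le\int|\phi|$, Lemma \ref{inner} proves (a).

For (b), take polynomials $f=\sum a_jz^j$ with $\|f\|_p=1$, $\|S_kf\|_p\ge d$ and $\log M(f)<-\lambda$. Let $u=\log(|f|/R^{1/q})$ on the unit circle. We bound the Poisson integrals of $u^+$ and $u^-$ at $z=e^{-w/R}$, where $\rho>0$ and $|\xi|\le\pi R$. If $p=1$, then $u^+=0$. If $p>1$, then $\langle|f|^q\rangle\le1$ by the Hausdorff--Young inequality, and $u^+\le\frac1q\log(1+|f|^q/R)$. By concavity, the Poisson integral of $u^+$ is at most
$$\frac1q\log\left(1+\frac1R\coth\frac\rho{2R}\right)\le\log\left(2+\frac2\rho\right).$$
Next, $\langle u^-\rangle\ge\lambda$, so $u^-d\theta/2\pi$ dominates a positive measure $\nu$ of mass $\lambda$. Write points of the circle as $-e^{i\gamma}$, and rotate $f$ so that $\int e^{i\gamma}d\nu\in[0,\lambda]$. Then for every $\theta$,
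$$\int\sin^2\frac{\theta-\gamma}2\,d\nu\ge\lambda\min\left(\sin^2\frac\theta2,\frac12\right).$$
With $\theta=-\xi/R$ and $\kappa=\cosh^{-2}\frac\rho{2R}$, the Poisson kernel is
$$\frac{\tanh\frac\rho{2R}}{1-\kappa\sin^2\frac{\theta-\gamma}2}\ge\tanh\frac\rho{2R}\left(1+\kappa\sin^2\frac{\theta-\gamma}2\right).$$
Consequently the function
$$G_k(w)=R^{-1/q}e^{\lambda w/(2R)}f(e^{-w/R})=R^{-1/q}\sum a_je^{wy_j}$$
satisfies
$$\log\frac{|G_k(w)|}{2+2/\rho}\le\lambda\left(\frac\rho{2R}-\tanh\frac\rho{2R}\right)-\lambda\kappa\tanh\frac\rho{2R}\,\min\left(\sin^2\frac\xi{2R},\frac12\right).$$
The right side tends locally uniformly to $\rho^3/3-\rho\xi^2$. On the segment $\rho=1$, $|\xi|\le\pi R$, it is at most $c_1-c_2\xi^2$ for positive constants $c_1,c_2$.

By Montel's theorem, a subsequence of $G_k$ converges to $\Phi(w)e^{w^3/3}$ with $|\Phi(w)|\le2+2/\rho$. Let $h$ be the integral associated with $\Phi$ in the definition of $\K$. Fourier inversion gives $R^{1/p}a_j=h_k(y_j)$, where now
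$$h_k(y)=\frac1{2\pi}\int_{-\pi R}^{\pi R}G_k(1+i\xi)e^{-(1+i\xi)y}\,d\xi.$$
By dominated convergence, $e^y(h_k-h)\to0$ uniformly. So for every real $t$,
$$\sum_{y_j\ge t}|a_j|^p\to\int_t^\infty|h|^p.$$
Thus $h\in\K$ and $\|h\|_{L^p(s,\infty)}\ge d$, and Lemma \ref{compact} proves (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{hurwitz}] Since $M(H)=1$, we always have $C\le C^H$. For $k=0$, we have $C^H=\log d$, and equality is Jensen's inequality.

Let $k=1$ and $d\ge\frac34$. Then $n=2$ and $C^H=\log(d-\frac12)$. Write $f=a_0+zB(z)$ and $\beta=|a_1|-\sum_{j\ge2}|a_j|$, so that $|B|\ge\beta$ on the closed disc. We claim that $M(f)\ge\beta$. This is clear if $|a_0|\ge\beta$. Otherwise Rouch\'e's theorem shows that $f$ has exactly one zero $z_0$ in the disc, and Jensen's formula gives $M(f)=|B(z_0)|\ge\beta$. Hence, if $f$ has concentration $d$ at degree $1$,
$$2M(f)\ge|a_0|+\beta\ge(2d-1)\|f\|,$$
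which proves equality.

In all remaining cases $n\ge3$. Put $\Delta=z(1+z)$ if $k\ge2$, and $\Delta=z(1+z)(1-\frac z2)$ if $k=1$. The coefficients of $H$ in degrees $0,\dots,n$ are positive. So for small $\varepsilon>0$, adding $\varepsilon\Delta$ to $H$ increases $\|S_kH\|$ by at least $\varepsilon$ and leaves $\|H-S_kH\|$ unchanged.

We now modify $\Delta$ so that the perturbation creates no zeros in the disc. Let
$$Z=1-\frac1N\sum_{j<N}(-z)^j,\qquad\Delta_N=\Delta Z^n.$$
Then $Z(-1)=0$, $\|Z\|\le2$ and $\|(1+z)(Z-1)\|=2/N$. Since $1+z$ divides $\Delta$, it follows that $\|\Delta_N-\Delta\|\to0$. Fix $N$ with $\|\Delta_N-\Delta\|<1-d$. For small $\varepsilon$, the polynomial $f=H+\varepsilon\Delta_N$ then has concentration $d$ at degree $k$, and $\|f\|>\|H\|$. Moreover $\Delta_N=z(1+z)^nB$ for some polynomial $B$, so
$$f=(1+z)^{n-1}\big(1+tz+\varepsilon z(1+z)B\big).$$
If $t<1$, the last factor has no zeros in the closed disc for small $\varepsilon$. If $t=1$, the same is true of that factor divided by $1+z$. Hence $M(f)=|f(0)|=1$, and $C(d,k)<C^H(d,k)$.
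\end{proof}

For $x>0$, Theorem \ref{uniform} is a sharp stability version of Mahler's inequality. If $f$ has relative distance at most $e^{-kx}$ from a polynomial of degree $k$, then $\|f\|\le e^{k\Lambda(x)+o(k)}M(f)$, whatever the degree of $f$. Since $\Lambda(x)>\log2$, no fixed exponential accuracy recovers the base $2$. The function $\Lambda$ also has a vertical tangent at the origin, where $|\Lambda(x)-2|$ has order $|x|^{2/3}$. A fixed $d$ corresponds to $x$ of order $1/k$, which accounts for the scale $k^{1/3}$ in Theorem \ref{airy}.

Apart from the equality cases of Theorem \ref{hurwitz}, we have not found the exact value of $C(d,k)$ for any individual $k$; even $C(\frac12,1)$ remains to be determined. It would also be interesting to have a description of $D_1$ as concrete as the one for $D_2$.

\end{document}
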